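\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{A short proof of Keller's lower bound\\ for the number of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, T.~M.~Keller showed that a finite group whose order is divisible by a
sufficiently large prime $p$ has at least $2\sqrt{p-1}$ conjugacy classes. We give a
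short proof. Its main part, on coprime linear groups, needs only basic character
theory and Mertens' estimates. In particular, for $p$-solvable groups the proof does
not use the classification of finite simple groups.
\end{abstract}

\section{Introduction}

Denote by $k(G)$ the number of conjugacy classes of a finite group $G$. Lower bounds
for $k(G)$ are traditionally given in terms of $|G|$, as in \cite{pyber}, but one can
also ask what a single prime divisor $p$ of $|G|$ forces. H\'ethelyi and K\"ulshammer
\cite{hk} found the bound $k(G)\geq 2\sqrt{p-1}$ for solvable groups. Building on work
of Malle \cite{malle}, Keller \cite{keller} removed the solvability hypothesis for
large $p$. Our purpose is to give a simpler proof of his theorem.

\begin{thmA}
There is a constant $C$ such that $k(G)\geq 2\sqrt{p-1}$ for every finite group $G$
and every prime divisor $p>C$ of $|G|$.
\end{thmA}

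We obtain it as Corollary \ref{cor:main}. As in \cite{keller}, the essential case is
that of a coprime affine group.

\begin{thmB}
Let $p>C$ be a prime, $G$ a finite group of order prime to $p$, and $V$ a faithful
irreducible $\F_pG$-module. Then $k(GV)\geq 2\sqrt{p-1}$.
\end{thmB}

This is contained in Theorem \ref{thm:affine}.

More is known today. Mar\'oti \cite{maroti} proved both statements for all primes, and
a recent preprint of Fan \cite{fan} extends the bound to blocks of positive defect.
The shortest earlier route to Theorem B that we know is that of Mar\'oti and Simion
\cite[Section 2]{ms}, who even obtain a bound linear in $p$ when $|V|>p$. All these
proofs pass to primitive linear groups, study their normal subgroups, and control
quasisimple components by results that depend on the classification of finite simple
groups. Those in \cite{keller,maroti,ms} also need bounds on the orders of permutation
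groups.

We use none of this. A group with few orbits on $V$ is large, and the following result
(Theorem \ref{thm:order}) says that a linear group with few classes is small.

\begin{thmC}
Let $\varepsilon>0$, and let $K$ be sufficiently large in terms of $\varepsilon$. If
$n\geq 2$ and $H$ is a finite irreducible subgroup of $\GL(n,\C)$ with $k(H)\leq K$,
then $K|H|\leq(\varepsilon K^2)^n$.
\end{thmC}

The idea is that the natural character of $H$ has at most $K$ values and at most $K$
Galois conjugates. Blichfeldt \cite{blichfeldt} bounded the order of a linear group by
means of its character values. Schur \cite{schur}, extending a theorem of Minkowski,
bounded it by means of its character field. (See \cite[\S\S1--2]{serre} for both.) The
first bound suffices when $n>2K$, and the second when $n$ is a little smaller than $K$.
We derive both from one divisibility lemma, based on the classical series of Molien,
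and the same lemma covers the range in between.

Theorems B and C are proved without the classification, and we know of no earlier such
proof of Theorem B. For Theorem A the classification is used once, in Lemma
\ref{lem:simple}, which is not needed for $p$-solvable groups. That lemma and the final
reduction are due to Malle \cite[Section 2]{malle} (see also \cite[Section 3]{ms}). They
are short for large $p$, and we include their proofs. Like \cite{keller}, we leave $C$
unspecified, so we do not recover Mar\'oti's result for small primes.

\medskip
\noindent Notation: Logarithms are natural unless a base is shown, and $\ell$ always
denotes a prime. We write $n(G,\Omega)$ for the number of $G$-orbits on $\Omega$,
$\varphi$ for Euler's function, and $\Phi_m$ for the $m$-th cyclotomic polynomial. For
$x\in\GL(n,\C)$ we put $f_x(t)=\det(1-tx)$.

\section{Results and proofs}

We begin with the divisibility lemma.

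\begin{lemma}\label{lem:div}
Let $P\leq\GL(n,\C)$ be finite, $\theta$ a generalized character of $P$, and
$Q\in\Z[t]$. Suppose that $f_x$ divides $(1-t)^{n-1}Q$ in $\C[t]$ whenever
$1\neq x\in P$ and $\theta(x)\neq0$. Then $|P|$ divides $\theta(1)Q(1)$.
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $1/f_x(t)$ is the trace of $x$ on the $j$-th symmetric
power of $\C^n$. The average of a generalized character over $P$ is an integer, so the
power series
\[
R(t)=\frac1{|P|}\sum_{x\in P}\theta(x)\,\frac{(1-t)^nQ(t)}{f_x(t)}
\]
has integer coefficients. The summand for $x=1$ is $\theta(1)Q(t)$, and every other
summand is a polynomial vanishing at $t=1$. Hence $R\in\Z[t]$, and
$\theta(1)Q(1)/|P|=R(1)$ is an integer.
\end{proof}

Until the end of Theorem \ref{thm:order}, let $H\leq\GL(n,\C)$ be a finite irreducible
group with natural character $\chi$, and let $K\geq k(H)$ be a real number. The Galois
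conjugates of $\chi$ are irreducible characters of $H$, so there are at most $K$ of
them. Their sum $\Theta$ is a faithful integer-valued character of degree at most $nK$.
For $X\subseteq H\setminus\{1\}$ put
\[
\theta_X=\prod_{c\in\Theta(X)}(\Theta-c\,1_H).
\]
This generalized character vanishes on $X$, and
\begin{equation}\label{eq:theta}
0<\theta_X(1)\leq(2nK)^{|\Theta(X)|}.
\end{equation}
With $X=H\setminus\{1\}$ and $Q=1$, Lemma \ref{lem:div} gives a form of Blichfeldt's
bound:
\begin{equation}\label{eq:blich}
|H|\leq(2nK)^K.
\end{equation}

Let $E_\ell$ be the field generated by the values of $\chi$ on $\ell$-elements, and put
$d_\ell=[E_\ell:\Q]$. These subfields of $\Q(\chi)$ lie in cyclotomic fields of pairwise
coprime conductors, so they are linearly disjoint. Therefore
\begin{equation}\label{eq:fields}
\prod_\ell d_\ell\leq[\Q(\chi):\Q]\leq K.
\end{equation}
Finally, for real $u\geq1$ put
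\[
g_\ell(u)=\log\ell\cdot\sum_{a\geq1}\min\Bigl\{1,\frac{u}{\varphi(\ell^a)}\Bigr\}.
\]
The case $\delta=\infty$ of the next lemma, in which the first term is $0$, is
essentially Schur's bound.

\begin{lemma}\label{lem:mixed}
For $1\leq\delta\leq\infty$ we have
\[
\log|H|\leq\frac K\delta\log(2nK)
+n\sum_{\ell\,\mid\,|H|}g_\ell\bigl(\min\{\delta,d_\ell\}\bigr).
\]
\end{lemma}

\begin{proof}
Fix a prime $\ell$ dividing $|H|$. Let $P$ be a Sylow $\ell$-subgroup of $H$, let
$k_\ell$ be the number of classes of nontrivial $\ell$-elements of $H$, and put
$u=\min\{\delta,d_\ell\}$. For $x\in P$, the Galois conjugates of $f_x$ are the
polynomials $f_{x^j}$ with $\ell\nmid j$. Let $d(x)$ be their number. Newton's
identities show that $f_x\in E_\ell[t]$, so $d(x)\leq d_\ell$.

Let $X=\{x\in P: d(x)>\delta\}$, and note that $1\notin X$. If $x\in X$, the generators
of $\langle x\rangle$ meet more than $\delta$ classes of $H$, and the rational
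character $\Theta$ takes the same value on all these classes. Hence
$|\Theta(X)|\leq k_\ell/\delta$.

Now let $1\neq x\in P\setminus X$. The product of the conjugates of $f_x$ is a rational
polynomial of degree $nd(x)\leq nu$. If a primitive $\ell^a$-th root of unity is a root
of $f_x$ of multiplicity $m$, then $\Phi_{\ell^a}^m$ divides this product. Since also
$m\leq n$, we get
\[
m\leq b_a:=\bigl\lfloor n\min\{1,u/\varphi(\ell^a)\}\bigr\rfloor .
\]
The root $1$ has multiplicity at most $n-1$. So $f_x$ divides $(1-t)^{n-1}Q$, where $Q$
is the finite product $\prod_{a\geq1}\Phi_{\ell^a}^{b_a}$.

By Lemma \ref{lem:div}, $|P|$ divides $\theta_X(1)Q(1)$. From \eqref{eq:theta} and
$\Phi_{\ell^a}(1)=\ell$ we obtain
\[
\log|P|\leq\frac{k_\ell}{\delta}\log(2nK)+n\,g_\ell(u).
\]
Sum over $\ell$ and use $\sum_\ell k_\ell\leq K$.
\end{proof}

What remains of Theorem C is a numerical estimate.

\begin{theorem}\label{thm:order}
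As $K\to\infty$ we have $(K|H|)^{1/n}=o(K^2)$, uniformly in $H$ and $n\geq2$.
\end{theorem}

\begin{proof}
Put $c_\ell=g_\ell(1)=\ell\log\ell/(\ell-1)^2$. For $u\geq1$ we have
\begin{equation}\label{eq:g}
g_\ell(u)\leq uc_\ell\qquad\text{and}\qquad
g_\ell(u)\leq c_\ell+\log u+\frac1{\ell-1}.
\end{equation}
The first inequality is clear. For the second, write $u\ell/(\ell-1)=\ell^{b+s}$ with
an integer $b\geq0$ and $0\leq s<1$. By convexity $\ell^s\leq1+s(\ell-1)$, so
\[
g_\ell(u)=\Bigl(b+\frac{\ell^s}{\ell-1}\Bigr)\log\ell
\leq\frac{\log\ell}{\ell-1}+\log\frac{u\ell}{\ell-1}
\leq c_\ell+\log u+\frac1{\ell-1}.
\]

Put $L=\log K$, $y=n+L^2$ and $I=\{\ell:d_\ell>1\}$. By \eqref{eq:fields},
$|I|\leq\log_2K$. A prime divisor $\ell\notin I$ of $|H|$ is at most $n+1$, because
$f_x$ is rational, and hence divisible by $\Phi_\ell$, when $x$ has order $\ell$.
Mertens' estimates \cite[Theorems 425 and 427]{hw} give
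\[
\sum_{\ell\leq z}c_\ell=\log z+O(1),\qquad
\sum_{\ell\leq z}\frac1{\ell-1}=\log\log z+O(1).
\]
There are $O(L)$ primes in $I$ above $L^2$, and the sums of $c_\ell$ and of
$1/(\ell-1)$ over them are $o(1)$. Therefore
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{\ell\,\mid\,|H|}c_\ell\leq\log y+O(1),\qquad
\sum_{\ell\in I}c_\ell=O(\log L),\\
\sum_{\ell\in I}\frac1{\ell-1}\leq\log\log L+O(1).
\end{gathered}
\end{equation}

Suppose first that $n\leq K/\sqrt L$. Lemma \ref{lem:mixed} with $\delta=\infty$,
together with \eqref{eq:fields}--\eqref{eq:sums}, gives
\[
\frac{\log|H|}{n}\leq\sum_{\ell\,\mid\,|H|}c_\ell
+\sum_{\ell\in I}\Bigl(\log d_\ell+\frac1{\ell-1}\Bigr)
\leq\log(yK\log L)+O(1).
\]
If $n\leq L$, then $K^{1/n}y\leq2L^2\sqrt K$, and if $n>L$, then $K^{1/n}<e$. Either
way $K^{1/n}y=O(K/\sqrt L)$. Thus $(K|H|)^{1/n}=O(K^2\log L/\sqrt L)=o(K^2)$.

If $K/\sqrt L<n\leq2K$, take $\delta=L^{2/3}$ instead. Then \eqref{eq:g} and
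\eqref{eq:sums} give
\[
\frac{\log|H|}{n}\leq L^{-1/6}\log(4K^2)+\log y+O(L^{2/3}\log L)\leq(1+o(1))L.
\]
If $n>2K$, then \eqref{eq:blich} gives $|H|^{1/n}\leq(2nK)^{K/n}\leq2K$, as the middle
term decreases with $n$. In these last two ranges, therefore,
$(K|H|)^{1/n}\leq K^{3/2+o(1)}$.
\end{proof}

We turn to class numbers. If $N$ is a normal subgroup of $G$, counting the classes
outside and inside $N$ gives
\begin{equation}\label{eq:classes}
k(G)\geq k(G/N)-1+n(G,N).
\end{equation}

\begin{theorem}\label{thm:affine}
Let $p$ be a sufficiently large prime, $G$ a finite $p'$-group, and $V$ a faithful
irreducible $\F_pG$-module. Then
\[
k(GV)\geq k(G)+n(G,V)-1\geq2\sqrt{p-1}.
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:classes}. Let $|V|=p^m$. If $m=1$, the middle term
equals $|G|+(p-1)/|G|$, which is at least $2\sqrt{p-1}$. Suppose that $m\geq2$ and that
the second inequality fails. Then $k(G)$ and $n(G,V)$ are both at most $K=2\sqrt p$,
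and so
\[
p^m\leq n(G,V)\,|G|\leq K|G|.
\]
The irreducible summands of $V\otimes\overline{\F}_p$ are Galois conjugate, so each is
faithful. As $p\nmid|G|$, their Brauer characters are ordinary irreducible characters
\cite[Theorems 9.21 and 15.13]{isaacs}. Hence $G$ is isomorphic to an irreducible
subgroup of $\GL(n,\C)$ for some $n\leq m$. If $n=1$, then $|G|=k(G)\leq K$ and
$p^2\leq K^2=4p$, which is false for $p\geq5$. If $n\geq2$ and $p$ is large, Theorem
\ref{thm:order} gives $K|G|<(K^2/4)^n=p^n\leq p^m$, again a contradiction.
\end{proof}

For arbitrary groups we also need Malle's estimate for simple groups.

\begin{lemma}\label{lem:simple}
If $p$ is a sufficiently large prime and $S$ is a nonabelian finite simple group of
order divisible by $p$, then $n(\Aut(S),S)\geq2\sqrt p$.
\end{lemma}

\begin{proof}
As $p$ is large, we may discard finitely many groups $S$. By the classification, $S$
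is then alternating or of Lie type. If $S=A_m$, then $m\geq p$ and $\Aut(S)=S_m$, and
the products of disjoint $3$-cycles already give at least
$\lfloor p/3\rfloor\geq2\sqrt p$ orbits.

Otherwise $S=Y/Z(Y)$, where $Y$ is the group of fixed points of a Steinberg
endomorphism $\sigma$ of a simple, simply connected algebraic group of rank $r$. Let
$q$ be the common absolute value of the eigenvalues of $\sigma$ on the character group
of a $\sigma$-stable maximal torus. (It is irrational for the Suzuki and Ree groups.) We
may assume $q\geq2$. We use the following standard facts, for which see
\cite[Chapter 3, especially 3.3.5 and 3.7.6]{carter} and \cite[Table 5]{atlas}.
\begin{itemize}
\item[(i)] $Y$ has exactly $q^r$ semisimple classes.
\item[(ii)] Every semisimple element of $Y$ lies in a $\sigma$-stable maximal torus,
and such a torus has at most $(q+1)^r$ fixed points.
\item[(iii)] $|Z(Y)|\leq r+1$ and $|\Out(S)|\leq6(r+1)\log_2q$.
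\end{itemize}
Put $w=q^r$. If $p$ is the defining characteristic, then $p\leq q$, and otherwise (ii)
applies to an element of order $p$. In both cases $p\leq(q+1)^r\leq w^{8/5}$. So $w$ is
large, and (i) and (iii) give
\[
n(\Aut(S),S)\geq\frac{k(Y)}{|Z(Y)|\,|\Out(S)|}
\geq\frac{w}{24(\log_2w)^3}\geq2w^{4/5}\geq2\sqrt p.\qedhere
\]
\end{proof}

Theorem A now follows.

\begin{corollary}\label{cor:main}
Choose $C$ so that Theorem \ref{thm:affine} and Lemma \ref{lem:simple} hold for all
$p>C$. Then $k(G)\geq2\sqrt{p-1}$ for every finite group $G$ and every prime divisor
$p>C$ of $|G|$.
\end{corollary}

\begin{proof}
Passing to a quotient does not increase the class number, so we may assume that every
proper quotient of $G$ is a $p'$-group. Let $N$ be a minimal normal subgroup of $G$.
Then $p$ divides $|N|$.

If $N$ is abelian, it is a faithful irreducible module over $\F_p$ for $H=G/C_G(N)$,
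which is a quotient of the $p'$-group $G/N$. By \eqref{eq:classes} and Theorem
\ref{thm:affine}, $k(G)\geq k(H)+n(H,N)-1\geq2\sqrt{p-1}$.

Otherwise $N$ is a direct product of isomorphic nonabelian simple groups, which $G$
permutes. Let $S$ be one of them. An element of $G$ that conjugates a nontrivial element
of $S$ into $S$ normalizes $S$. Hence $k(G)\geq n(\Aut(S),S)$, and Lemma
\ref{lem:simple} applies.
\end{proof}

\begin{remark}
A reader willing to use the classification in Theorem B as well can replace
\ref{lem:div}--\ref{thm:order} by a few lines. Only the inequality $K|H|<(K/2)^{2n}$
for large $K$ and $n\geq 2$ was needed. For $n\geq K$ it follows from Blichfeldt's bound
in its original form \cite[Proposition 1]{serre}, which gives
$|H|\leq(2n)^K\leq(2K)^n$. For $n\leq K$, the theorems of Jordan and Collins
\cite{collins} provide an abelian normal subgroup $A$ of index at most $c\,(n+1)!$, with
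$c$ absolute. As in \cite[Lemma 3.5]{maroti} we have $K\geq|A|/|H:A|$, so
$K|H|\leq(cK(n+1)!)^2<(K/2)^{2n}$. By log-convexity in $n$, the last inequality need
only be checked at $n=2$, where it is clear, and at $n=\lfloor K\rfloor$, where it
follows from Stirling's formula.
\end{remark}

\end{document}
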